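\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\mathcal H^{n-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\cut}{\mathfrak c}
\newcommand{\gb}{\bar g}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\dv}{div}

\title{Limiting Sobolev inequalities in Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bourgain--Brezis inequality for divergence-free vector fields is shown to fail on some Cartan--Hadamard manifolds in every dimension $n\geq3$. It can fail under bounded geometry, and it can fail when the curvature is at most $-1$. The curvature bounds that guarantee its validity are characterized, for differential forms of every degree. By contrast, the Korn--Sobolev inequality of Strauss is proved on all Cartan--Hadamard manifolds, with a constant independent of the metric. The counterexamples are explicit. The positive result rests on an estimate along geodesics, which applies to symmetric tensors of any order in arbitrary bounded open sets.
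\end{abstract}

\section{Introduction}\label{intro}

Our purpose is to decide whether two basic limiting Sobolev inequalities for vector fields hold in \emph{Cartan--Hadamard manifolds}, that is, in complete simply connected Riemannian manifolds of nonpositive sectional curvature.

In $\R^n$, $n\ge 2$, the first one is due to Bourgain and Brezis \cite{BB1,BB2}. It asserts that
\begin{equation}\label{BBv}
\Big|\int\langle Z,Y\rangle\Big|\le C\|Z\|_{L^1}\|\nabla Y\|_{L^n}
\qquad\text{if }\dv Z=0,
\end{equation}
for all smooth compactly supported vector fields $Z$ and $Y$, although $\|\nabla Y\|_{L^n}$ does not control $\|Y\|_{L^\infty}$. An equivalent statement, found in \cite{BBM}, bounds the circulation of $Y$ along a closed curve by a constant times the product of its length and $\|\nabla Y\|_{L^n}$. The second one is the Korn--Sobolev inequality of Strauss \cite{St},
\begin{equation}\label{Strauss}
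\|Y\|_{L^{\frac n{n-1}}}\le C\|\E Y\|_{L^1},
\end{equation}
where $\E Y$ is the symmetric part of $\nabla Y$. Both belong to Van Schaftingen's theory of canceling and cocanceling operators \cite{VS2}, where inequalities like \eqref{Strauss} are deduced from inequalities like \eqref{BBv}. We refer to \cite{VS1,LS} for a direct proof of \eqref{BBv} and for its applications to differential forms, and to \cite{VS3} for a survey.

Inequality \eqref{BBv} has counterparts on homogeneous groups \cite{CV} and on compact manifolds; see \cite{BB2} and the recent paper \cite{GHS}. Chanillo, Van Schaftingen and Yung \cite[Section 1]{CVY2} posed the problem of finding the geometries in which it holds globally. They proved it in the hyperbolic space \cite{CVY1}, and then in every symmetric space of noncompact type \cite{CVY2}. These spaces, like $\R^n$, are Cartan--Hadamard manifolds, and there are good reasons to expect the inequality in the whole class. Every Cartan--Hadamard manifold supports the scalar Sobolev inequality \cite{HS,Cr}, which yields \eqref{BBv} when $n=2$. It also supports isoperimetric inequalities of Euclidean type for cycles of every dimension \cite{Gr}.

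We settle the problem for this class, and the answer is negative if $n \geq 3$. For \eqref{Strauss} the answer is positive. Our conclusions can be summarized as follows.

\smallskip\noindent
$\bullet$ In every dimension $n\ge3$, inequality \eqref{BBv} fails on a Cartan--Hadamard manifold of bounded geometry, and on one with curvature at most $-1$.

\smallskip\noindent
$\bullet$ Apart from flatness, negative pinching is the only condition of the form $-b^2\le\Sec\le-a^2$ which ensures \eqref{BBv} in these dimensions. A parallel characterization holds for forms of every degree.

\smallskip\noindent
$\bullet$ Inequality \eqref{Strauss} holds on every Cartan--Hadamard manifold, with a constant depending only on $n$. Nonpositive curvature can be relaxed to the absence of conjugate points. Under nonnegative Ricci curvature, \eqref{Strauss} holds on a complete noncompact manifold exactly when the volume growth is Euclidean.

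\smallskip
The metrics in our counterexamples are variants of the warped products with convex warping function of Bishop and O'Neill \cite{BO}. The warping function has a narrow valley. A cycle lying at its bottom is small, and a form can have a large integral over it at little cost, because the valley has little volume. The cost of making that form compactly supported is spread over many scales.

The proof of \eqref{Strauss} draws on two earlier methods. Cianchi and Maz'ya \cite{CM1} estimate a function in an arbitrary open subset of $\R^n$ by following each ray up to its first boundary point, and then averaging over directions. In \cite{CM2} they treat the symmetric gradient in this way. Croke \cite{Cr} proves an isoperimetric inequality from Santal\'o's formula and an inequality of Berger and Kazdan \cite{BK}. Neither method gives \eqref{Strauss} as it stands: averaging leads to a Riesz potential, which is only of weak type on $L^1$, and the isoperimetric inequality is of no direct use since $\E Y$ does not control $\nabla|Y|$. We apply Croke's argument to level sets in the unit tangent bundle. There, $\E Y$ becomes the derivative of a scalar function along the geodesic flow, and truncation is available again.

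Section \ref{sample} describes the results in their simplest form, and Section \ref{prel} collects the necessary background. The Bourgain--Brezis inequality is the subject of Section \ref{secBB}. The estimate along geodesics is proved in Section \ref{secgeo}, and is applied to Korn--Sobolev inequalities in Section \ref{secK}. The role of the assumptions in the latter is examined in Section \ref{sharp}.

\section{A sample of results}\label{sample}

Consider $\R^3$, with coordinates $(x,z,y)$, and the metric
\begin{equation}\label{g3}
dx^2+dz^2+\big(x^2+(1+y^2)(1+z^2)\big)\,dy^2 .
\end{equation}
It is complete, its sectional curvatures lie in $[-1,0]$, and all covariant derivatives of its curvature tensor are bounded. For arbitrarily large numbers $K$ we shall exhibit a rectangular loop $\Gamma_K$ and a smooth compactly supported $1$-form $\varphi_K$ such that
\begin{equation}\label{loop}
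\Big|\int_{\Gamma_K}\varphi_K\Big|\ge c\,{\rm length}(\Gamma_K),
\qquad
\int|\nabla\varphi_K|^3\,dV\le C\Big(\frac TK+\frac K{T^2}\Big).
\end{equation}
Here $K$ is the steepness of the valley $\{z=0\}$ near $y=K$, and $T$ is comparable to the number of dyadic scales used to cut off $\varphi_K$. The term $T/K$ is the energy spent in the valley, and $K/T^2$ is the energy of the cut-off. Both tend to $0$ if $T=K^{2/3}$. Hence \eqref{BBv} fails for the metric \eqref{g3}, whatever $C$ is.

On the other hand, let $\Omega$ be any bounded open set in any $n$-dimensional Cartan--Hadamard manifold. We shall prove that
\begin{equation}\label{Ksample}
\|Y\|_{L^{\frac n{n-1}}(\Omega)}\le C(n)\Big(\int_\Omega|\E Y|\,dV+\int_{\partial\Omega}|Y|\,d\hh\Big)
\end{equation}
for every vector field $Y$ of class $C^1(\Omega)\cap C^0(\overline\Omega)$. No lower bound on the curvature and no regularity of $\partial\Omega$ are required. In particular, the metric \eqref{g3} supports \eqref{Strauss} but not \eqref{BBv}.

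\section{Preliminaries}\label{prel}

Throughout, $(M,g)$ is a smooth, connected, complete Riemannian manifold without boundary, of dimension $n\ge2$. We write $dV$ for its volume measure, $|A|$ for the volume of a set $A$, $\hh$ for the $(n-1)$-dimensional Hausdorff measure, and $\nabla$ for the Levi-Civita connection. The volume of the unit ball in $\R^n$ is $\omega_n$.

For $1<p<\infty$ and $1\le q\le\infty$, the Lorentz quasi-norm is given by
\[
\|G\|_{L^{p,q}}=\big\|\lambda\,|\{|G|>\lambda\}|^{1/p}\big\|_{L^q((0,\infty),\,d\lambda/\lambda)} .
\]
It is a constant multiple of $\|G\|_{L^p}$ if $q=p$, and $\|G\|_{L^p}\le\|G\|_{L^{p,1}}$ by Minkowski's inequality. Suppose that $G$ takes values in $\{0\}\cup[\lambda_0,\lambda_1]$, with $\lambda_0>0$, and that $|\{G>\lambda\}|\le(N/\lambda)^n$ for every $\lambda>0$. Then
\begin{equation}\label{lor}
\|G\|_{L^{n,q}}\le CN\big(1+\log(\lambda_1/\lambda_0)\big)^{1/q}.
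\end{equation}
Indeed, $\lambda|\{G>\lambda\}|^{1/n}$ never exceeds $N$, vanishes for $\lambda\ge\lambda_1$, and is at most $2N\lambda/\lambda_0$ for $\lambda<\lambda_0$.

The next proposition is the curvature computation of \cite{BO} for a one-dimensional fiber. We need to let the warping function depend on the fiber variable as well.

\begin{proposition}\label{twist}
Let $(B,\gb)$ have constant curvature $-\kappa$, let $f:B\times\R\to(0,\infty)$ be smooth, and let $g=\gb+f^2dy^2$ on $B\times\R$. Denote by $\bar\nabla$ and $\overline{\Hess}$ the operators of $(B,\gb)$, acting at fixed $y$. Then every sectional curvature of $g$ is a convex combination of $-\kappa$ and $-f^{-1}\overline{\Hess}f(Y,Y)$, for some unit vector $Y$ tangent to $B$. Moreover, if $\zeta$ is a smooth function on $B$, then
\begin{equation}\label{hess}
\nabla d\zeta=\overline{\Hess}\,\zeta+\frac{\gb(\bar\nabla f,\bar\nabla\zeta)}{f}\,(f\,dy)\otimes(f\,dy).
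\end{equation}
\end{proposition}

\begin{proof}
Set $N=f^{-1}\partial_y$, and let $X,Y$ be vector fields on $B$. The rules
\[
\nabla_XY=\bar\nabla_XY,\qquad\nabla_XN=0,\qquad\nabla_NX=\frac{Xf}fN,\qquad\nabla_NN=-\frac{\bar\nabla f}f
\]
define a metric connection. It is torsion free, since $[X,N]=-(Xf/f)N$. Thus it is the Levi-Civita connection, and \eqref{hess} follows. The same rules show that ${\rm Rm}(X,Y)Y$ agrees with the corresponding expression for $\gb$, and that
\[
{\rm Rm}(N,Y)Y=-f^{-1}\,\overline{\Hess}f(Y,Y)\,N .
\]
As $B$ has codimension one, each tangent plane has an orthonormal basis $Y$, $X+sN$, with $X,Y$ tangent to $B$. Then $X\perp Y$, $|X|^2+s^2=1$, and the curvature of the plane equals $-\kappa|X|^2-s^2f^{-1}\overline{\Hess}f(Y,Y)$.
\end{proof}

We next recall some facts about geodesics; see \cite{Ch}. Let $\pi:SM\to M$ be the unit tangent bundle, let $\gamma_v$ be the geodesic with initial velocity $v$, and let $\Phi_tv=\gamma_v'(t)$. Denote by $\sigma_x$ the uniform probability measure on $S_xM$. The Liouville measure $d\mu=d\sigma_x\,dV(x)$ is invariant under $\Phi_t$ and under $v\mapsto-v$. The cut time
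\[
\cut(v)=\sup\{t>0:{\rm dist}(\gamma_v(0),\gamma_v(t))=t\}\in(0,\infty]
\]
is continuous on $SM$. One has $t<\cut(v)$ if and only if $t<\cut(-\Phi_tv)$, and in this case $\gamma_v(t)$ is not conjugate to $\gamma_v(0)$. If $J(v,r)$ is the volume density in geodesic polar coordinates, then
\begin{equation}\label{polar}
|A|=n\omega_n\int_{S_xM}\int_0^{\cut(v)}\chi_A(\gamma_v(r))\,J(v,r)\,dr\,d\sigma_x(v)
\end{equation}
for every $x\in M$ and every Borel set $A\subset M$.

Let $\Omega\subset M$ be a bounded open set. For $v\in\pi^{-1}(\Omega)$, the exit time $\tau(v)=\inf\{t>0:\gamma_v(t)\notin\Omega\}$ is lower semicontinuous. We define
\begin{equation}\label{vis}
U=\{v\in\pi^{-1}(\Omega):\tau(v)<\cut(v)\},
\qquad
\vartheta(\Omega)=\inf_{x\in\Omega}\sigma_x(U\cap S_xM).
\end{equation}
Thus $U$ consists of the directions in which the boundary is reached before the cut locus, and $\vartheta(\Omega)$ is essentially the visibility angle of \cite{Cr}. For $w\in\pi^{-1}(\partial\Omega)$, set
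\[
\ell(w)=\sup\{t\in(0,\cut(w)):\gamma_w((0,t])\subset\Omega\},
\]
with $\sup\emptyset=0$, and let $W=\{\ell>0\}$. Note that $\ell\le{\rm diam}\,\Omega$. Since $\Omega$ is open, a number $t>0$ satisfies $t<\ell(w)$ if and only if $t<\cut(w)$ and $\gamma_w([t/j,t])\subset\Omega$ for every $j\in\mathbb N$. Hence $\ell$ is a Borel function.

We shall need Santal\'o's formula without any regularity of $\partial\Omega$. Related boundary measures in $\R^n$, for a fixed direction, are used in \cite{EGMO}.

\begin{proposition}\label{santalo}
There exists a $\sigma$-finite Borel measure $\nu$ on $W$ such that
\begin{equation}\label{S1}
\int_U F\,d\mu=\int_W\int_0^{\ell(w)}F(-\Phi_tw)\,dt\,d\nu(w)
\end{equation}
for every Borel function $F\ge0$ on $U$, and
\begin{equation}\label{S2}
\int_W G(\pi w)\,d\nu(w)\le C(n)\int_{\partial\Omega}G\,d\hh
\end{equation}
for every Borel function $G\ge0$ on $\partial\Omega$.
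\end{proposition}

\begin{proof}
The map $\Psi(w,t)=-\Phi_tw$ is a continuous bijection from $\{(w,t):0<t<\ell(w)\}$ onto $U$. Its inverse is the Borel map $v\mapsto(-\Phi_{\tau(v)}v,\tau(v))$. Fix $s>0$ and a Borel set $E\subset\{\ell>s\}$. If $I$ and $I+r$ are Borel subsets of $(0,s)$, then
\[
\Psi(E\times(I+r))=\Phi_{-r}\big(\Psi(E\times I)\big).
\]
Therefore the finite measure $I\mapsto\mu(\Psi(E\times I))$ is invariant under translations within $(0,s)$, and is a multiple of Lebesgue measure. Call the factor $\nu(E)$. It is countably additive in $E$, and does not depend on $s$ as long as $E\subset\{\ell>s\}$. This defines $\nu$ on $W$. The pull-back of $\mu$ under $\Psi$ agrees with $\nu\otimes dt$ on each of the sets $\{\ell>s\}\times(0,s)$. For rational $s$ these sets cover the domain of $\Psi$, whence \eqref{S1} follows.

Let $\nu_s$ be the image under $\pi$ of the restriction of $\nu$ to $\{\ell>s\}$. If $x\in\partial\Omega$ and $r<s$, then $\Psi$ maps $\{w:\ell(w)>s,\ \pi w\in\overline B(x,r)\}\times(0,r)$ into $\pi^{-1}(B(x,2r))$. Thus
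\[
r\,\nu_s(\overline B(x,r))\le|B(x,2r)|\le2\omega_n(2r)^n
\]
for all small $r$, uniformly for $x$ in the compact set $\partial\Omega$. By the definition of Hausdorff measure, $\nu_s\le C(n)\hh$. Letting $s\to0$ yields \eqref{S2}.
\end{proof}

\section{Bourgain--Brezis inequalities}\label{secBB}

Let $M$ be a Cartan--Hadamard manifold and let $1\le k\le n-1$. We say that $M$ supports the \emph{Bourgain--Brezis inequality in degree $k$} if there is a constant $C$, which may depend on $M$, such that
\begin{equation}\label{BB}
\Big|\int_M\alpha\wedge\varphi\Big|\le C\|\alpha\|_{L^1(M)}\|\nabla\varphi\|_{L^n(M)}
\end{equation}
for every $k$-form $\varphi$ and every closed $(n-k)$-form $\alpha$, both smooth and compactly supported. For $k=1$ this is \eqref{BBv}: take for $\alpha$ the contraction of the volume form with $Z$, and for $\varphi$ the form dual to $Y$.

\begin{theorem}\label{class}{\bf [Admissible curvature bounds]}
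Let $n\ge2$, $1\le k\le n-1$, and $0\le a\le b\le\infty$, with $a<\infty$. The following facts are equivalent.

\noindent{\rm (i)} Every $n$-dimensional Cartan--Hadamard manifold with $-b^2\le\Sec\le-a^2$ supports the Bourgain--Brezis inequality in degree $k$.

\noindent{\rm (ii)} Either $k=n-1$, or $b=0$, or $0<a\le b<\infty$.
\end{theorem}

That (ii) implies (i) follows from known arguments. The substance of the theorem is the converse, which is a consequence of the next result.

\begin{theorem}\label{counter}{\bf [Failure of the Bourgain--Brezis inequality]}
Let $n\ge3$ and $1\le k\le n-2$. There exist smooth complete metrics $g_0$ and $g_1$ on $\R^n$ with the following properties.

\noindent{\rm (i)} The metric $g_0$ satisfies $-1\le\Sec\le0$, and each covariant derivative of its curvature tensor is bounded. The metric $g_1$ satisfies $\Sec\le-1$.

\noindent{\rm (ii)} Let $\frac{n-k}{n-k-1}<q\le\infty$; in particular, $q=n$ is allowed. For either metric there exist $c>0$, and smooth compactly supported forms $\varphi_j$ and $\beta_j$, of degrees $k$ and $n-k-1$, such that
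\begin{equation}\label{fail}
\|d\beta_j\|_{L^1}=1,\qquad\int d\beta_j\wedge\varphi_j\ge c,\qquad\lim_{j\to\infty}\|\nabla\varphi_j\|_{L^{n,q}}=0 .
\end{equation}
\end{theorem}

In $\R^n$, every form of degree $1\le k\le n-1$ with gradient in $L^n$ has the same differential as a bounded form \cite{BB2}. This property is lost as well.

\begin{corollary}\label{prim}{\bf [Absence of bounded primitives]}
For either metric of Theorem \ref{counter} there exists a smooth $k$-form $\varphi$, with $\nabla\varphi\in L^n$, such that no $k$-form $\widetilde\varphi\in L^\infty$ satisfies $d\widetilde\varphi=d\varphi$ in the sense of distributions.
\end{corollary}

\begin{remark}
The two metrics fail for different reasons. The proof of Theorem \ref{class} shows that $g_0$ supports \eqref{BB} once $\|\varphi\|_{L^n}$ is added to $\|\nabla\varphi\|_{L^n}$. Its defect lies at large scales. For $g_1$ this additional term is bounded by a multiple of $\|\nabla\varphi\|_{L^n}$, so that even the weaker inequality fails.
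\end{remark}

\begin{remark}
On any Cartan--Hadamard manifold the scalar isoperimetric inequality, applied to the level sets of $|\varphi|$, gives $\|\varphi\|_{L^\infty}\le C\|\nabla\varphi\|_{L^{n,1}}$. Thus \eqref{BB} holds trivially with $L^{n,1}$ in place of $L^n$. We do not decide whether it holds with $L^{n,q}$ when $k\le n-2$ and $1<q\le\frac{n-k}{n-k-1}$.
\end{remark}

Let us define the metrics. Set $d=n-k-1\ge1$. Write the points of $\R^n$ as $(x,z,y)\in\R^k\times\R^d\times\R$, and put $\xi=(x,z)$ and $\rho=|\xi|$. For $\kappa\in\{0,1\}$, let
\[
\gb_\kappa=|d\xi|^2-\kappa\,\frac{(\xi\cdot d\xi)^2}{1+\rho^2},\qquad\xi_0=\sqrt{1+\kappa\rho^2}.
\]
Then $\gb_0$ is the Euclidean metric on $\R^{n-1}$, and $\gb_1$ is the hyperbolic metric in the coordinates of the hyperboloid model. In both cases the inverse metric is $\delta_{ij}+\kappa\xi_i\xi_j$, the volume density is at most $1$, and
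\begin{equation}\label{lin}
\overline{\Hess}\,\xi_i=\kappa\,\xi_i\,\gb_\kappa\qquad\text{for }i=0,1,\dots,n-1 .
\end{equation}
Let $\mathcal K=\{5,10,15,\dots\}$. Set $\varepsilon_0(y)=\sqrt{1+y^2}$. Let $\varepsilon_1:\R\to(0,1]$ be a smooth function which equals $e^{-3K}$ on $[K-1,K+1]$ for each $K\in\mathcal K$, and equals $1$ wherever ${\rm dist}(y,\mathcal K)\ge2$. We define
\begin{equation}\label{metric}
g_\kappa=\gb_\kappa+f^2dy^2,\qquad f^2=|x|^2+(1+y^2)|z|^2+\varepsilon_\kappa(y)^2\,\xi_0^2 .
\end{equation}
When $n=3$, the metric $g_0$ is \eqref{g3}.

\begin{lemma}\label{geom}
The metrics \eqref{metric} are complete and satisfy assertion {\rm (i)} of Theorem \ref{counter}.
\end{lemma}

\begin{proof}
We have $g_\kappa\ge\gb_\kappa+\varepsilon_\kappa(y)^2dy^2$. The latter is a product of complete metrics, since $\varepsilon_\kappa$ is not integrable on either half-line. Hence $g_\kappa$ is complete.

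Fix $y$. Then $f=|L|$, where $L=\big(x,\sqrt{1+y^2}\,z,\varepsilon_\kappa(y)\xi_0\big)$ takes values in $\R^n\setminus\{0\}$. By \eqref{lin}, for each $\gb_\kappa$-unit vector $Y$,
\[
\frac{\overline{\Hess}f(Y,Y)}f=\kappa+\frac{|dL(Y)|^2-\big(dL(Y)\cdot L/f\big)^2}{f^2}\ge\kappa .
\]
Proposition \ref{twist} gives $\Sec\le-\kappa$. If $\kappa=0$, then $|dL(Y)|^2\le1+y^2\le f^2$, so that $\Sec\ge-1$.

Finally, for $\kappa=0$ the polynomial $P=f^2=|x|^2+(1+y^2)(1+|z|^2)$ satisfies $P\ge1$ and $|\partial^IP|\le CP$ for every multi-index $I$. The algebra generated by $1$, $1/f$ and the functions $\partial^IP/P$ thus consists of bounded functions. It is stable under differentiation along the orthonormal frame $\partial_{\xi_1},\dots,\partial_{\xi_{n-1}},f^{-1}\partial_y$. It also contains the connection coefficients of this frame, which are $0$ or $\pm\partial_{\xi_i}P/(2P)$. Hence it contains the components of all covariant derivatives of the curvature tensor.
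\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Lemma \ref{geom}, only (ii) has to be proved. Below, $K\in\mathcal K$ is large, and constants are independent of $K$.

\smallskip\noindent\emph{Step 1. Choice of the scales.}
Let $q'$ be the H\"older conjugate of $q$. The assumption $q>1+\frac1d$ implies that $q'<dq$ and $q'<d+1<n$. We can therefore fix $\theta$ such that
\begin{equation}\label{theta}
\frac{q'}n<\theta<\min\Big\{1,\frac{dq}n\Big\}.
\end{equation}
Set
\[
T=K^\theta,\qquad R=\begin{cases}Ke^{T}&\text{if }\kappa=0,\\ e^{-2T}&\text{if }\kappa=1,\end{cases}
\qquad D=\big\{|y-K|\le1,\ Re^{-T}\le\rho\le Re^T\big\}.
\]
If $\kappa=0$, then $\varepsilon_0\le2K\le2\rho$ in $D$. If $\kappa=1$, then $\varepsilon_1=e^{-3K}\le e^{-3T}\le\rho\le e^{-T}$ in $D$. In both cases,
\begin{equation}\label{inD}
\varepsilon_\kappa\xi_0\le2\rho,\qquad\kappa\rho\le\frac1{T\rho},\qquad\tfrac12|d\xi|^2\le\gb_\kappa\le|d\xi|^2\qquad\text{in }D.
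\end{equation}
Consequently,
\begin{equation}\label{fbounds}
\max\big\{\rho,\tfrac12K|z|\big\}\le f\le3\rho+2K|z|\qquad\text{in }D .
\end{equation}
Since $dV\le f\,dx\,dz\,dy$ and $k+d+1=n$, we infer that
\begin{equation}\label{vol}
|D\cap\{f<s\}|\le CK^{-d}s^n,\qquad|D\cap\{\rho<s\}|\le CKs^n\qquad\text{for }s>0 .
\end{equation}
Indeed, in the first set $|x|<s$, $|z|<2s/K$ and $f<s$, whereas in the second one $|\xi|<s$ and $f\le CKs$.

In $D$, both $\rho$ and $f$ take values in $[Re^{-T},CKRe^T]$. The logarithm of the ratio of these endpoints is at most $3T$ for large $K$. By \eqref{lor} and \eqref{vol},
\begin{equation}\label{two}
\Big\|\frac{\chi_D}f\Big\|_{L^{n,q}}\le CK^{-\frac dn}\,T^{\frac1q},
\qquad
\Big\|\frac{\chi_D}{T\rho}\Big\|_{L^{n,q}}\le CK^{\frac1n}\,T^{-\frac1{q'}} .
\end{equation}

\smallskip\noindent\emph{Step 2. The forms $\varphi$.}
Fix $\eta\in C_c^\infty(-1,1)$ with $0\le\eta\le1$ and $\eta=1$ in $[-\frac12,\frac12]$. Define
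\[
\psi=\eta(y-K)\,\eta\Big(\frac1T\log\frac\rho R\Big),\qquad\varphi_K=\psi\,dx_1\wedge\dots\wedge dx_k .
\]
The form $\varphi_K$ is smooth and supported in $D$. Since $|dy|=1/f$, the last inequalities in \eqref{inD} yield
\begin{equation}\label{dpsi}
|dx_i|\le\sqrt2,\qquad|d\psi|\le C\Big(\frac1f+\frac1{T\rho}\Big)\qquad\text{in }D .
\end{equation}
The key point is that $\nabla dx_i$ is not affected by the steep slope of $f$ in the $z$ variables. We have
\[
\gb_\kappa(\bar\nabla f,\bar\nabla x_i)=\partial_{x_i}f+\kappa\,x_i\,\xi\cdot\partial_\xi f .
\]
Here $|\partial_{x_i}f|=(1+\kappa\varepsilon_\kappa^2)|x_i|/f\le2$, and $\xi\cdot\partial_\xi f=(f^2-\varepsilon_\kappa^2)/f$ lies in $[0,f]$. Thus, by \eqref{hess} and \eqref{lin},
\begin{equation}\label{ddx}
|\nabla dx_i|\le C\Big(\frac1f+\kappa\rho\Big).
\end{equation}
Combining \eqref{inD}, \eqref{dpsi} and \eqref{ddx} gives
\[
|\nabla\varphi_K|\le C\Big(\frac1f+\frac1{T\rho}\Big)\chi_D .
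\]
Hence, by \eqref{two},
\begin{equation}\label{small}
\|\nabla\varphi_K\|_{L^{n,q}}\le C\big(K^{\frac\theta q-\frac dn}+K^{\frac1n-\frac\theta{q'}}\big).
\end{equation}
Both exponents are negative, owing to \eqref{theta}.

\smallskip\noindent\emph{Step 3. The cycles.}
Consider the $(k+1)$-dimensional box
\[
Q=\big\{x\in[R,2R]^k,\ z=0,\ K\le y\le K+1\big\}.
\]
On $Q$ we have $R\le\rho\le2\sqrt k\,R$. Therefore, for large $K$, $Q\subset D$ and $\psi=\eta(y-K)$ on $Q$. The form $dx_1\wedge\dots\wedge dx_k$ vanishes on the faces where some $x_i$ is constant. Moreover, $\psi=1$ on the face $y=K$, and $\psi=0$ on the face $y=K+1$. With a suitable orientation,
\begin{equation}\label{circ}
\int_{\partial Q}\varphi_K=R^k .
\end{equation}
By \eqref{fbounds}, $f\le CR$ on $Q$. In the coordinates $(x,Ry)$, the box $Q$ is thus a cube of side $R$ whose metric is at most a constant multiple of the Euclidean one. It follows that
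\begin{equation}\label{mass}
\mathcal H^k(\partial Q)\le CR^k .
\end{equation}
For $n=q=3$ and $\theta=\frac23$, formulas \eqref{small}--\eqref{mass} are the estimates announced in \eqref{loop}.

\smallskip\noindent\emph{Step 4. Smoothing.}
Let $\varrho$ be a standard mollifier on $\R^n$, supported in a Euclidean ball of radius $r<1$ about $0$. Convolve the current of integration over $Q$ with $\varrho$, in the coordinates $(x,z,y)$. Up to a sign, the result is a smooth $(n-k-1)$-form $\beta$, with compact support in $\{|y-K|<2\}$, such that
\[
\int d\beta\wedge\varphi=\int_{\R^n}\varrho(p)\Big(\int_{\partial Q+p}\varphi\Big)dp
\]
for every smooth $k$-form $\varphi$. Taking the supremum over $|\varphi|\le1$ shows that $\|d\beta\|_{L^1}\le\sup_{|p|\le r}\mathcal H^k(\partial Q+p)$. Choose $r$ small, depending on $K$. By \eqref{circ}, \eqref{mass} and continuity,
\[
\int d\beta\wedge\varphi_K\ge\tfrac12R^k,\qquad\|d\beta\|_{L^1}\le CR^k .
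\]
Set $\beta_K=\beta/\|d\beta\|_{L^1}$. In view of \eqref{small}, the forms $\varphi_K$ and $\beta_K$ satisfy \eqref{fail} as $K\to\infty$ in $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prim}]
Take $q=n$ above, and choose an increasing sequence $K_j\in\mathcal K$ such that $\|\nabla\varphi_{K_j}\|_{L^n}\le4^{-j}$. The slabs $\{|y-K_j|<2\}$ are disjoint. Hence $\varphi=\sum_j2^j\varphi_{K_j}$ is smooth, $\nabla\varphi\in L^n$, and $\int d\beta_{K_j}\wedge\varphi\ge c\,2^j$. If $d\widetilde\varphi=d\varphi$, then
\[
c\,2^j\le\int d\beta_{K_j}\wedge\widetilde\varphi\le\|\widetilde\varphi\|_{L^\infty}\qquad\text{for every }j .
\]
Thus $\widetilde\varphi$ is not bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Suppose that (ii) fails. Then $k\le n-2$, and either $a=0<b$, or $a>0$ and $b=\infty$. Inequality \eqref{BB} is unchanged when the metric is multiplied by a constant. A suitable multiple of $g_0$ in the first case, and of $g_1$ in the second, shows that (i) fails.

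Conversely, assume first that $k=n-1$. As $M$ is diffeomorphic to $\R^n$ and $n\ge2$, we can write $\alpha=d\zeta$ with $\zeta\in C^\infty_c(M)$. The scalar Sobolev inequality $\|\zeta\|_{L^{n/(n-1)}}\le C(n)\|d\zeta\|_{L^1}$ of \cite{HS}, which is also contained in Theorem \ref{global} below, gives
\[
\Big|\int\alpha\wedge\varphi\Big|=\Big|\int\zeta\,d\varphi\Big|\le\|\zeta\|_{L^{\frac n{n-1}}}\|d\varphi\|_{L^n}\le C\|\alpha\|_{L^1}\|\nabla\varphi\|_{L^n}.
\]

In the remaining cases we use the following theorem of \cite{VS1}: for smooth compactly supported vector fields in $\R^n$,
\[
\Big|\int Z\cdot Y\Big|\le C\big(\|Z\|_{L^1}\|\nabla Y\|_{L^n}+\|\dv Z\|_{L^1}\|Y\|_{L^n}\big).
\]
Let $\alpha$ be a smooth compactly supported $(n-k)$-form in $\R^n$, not necessarily closed, and let $\alpha_I$ be one of its coefficients. Pick $j\notin I$. The coefficient of $d\alpha$ with index $I\cup\{j\}$ is the divergence of a field $Z$ with $|Z|\le|\alpha|$ and $Z_j=\pm\alpha_I$. Applying the theorem with $Y$ parallel to the $j$-th axis, and summing over $I$, we obtain
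\begin{equation}\label{VS}
\Big|\int_{\R^n}\alpha\wedge\varphi\Big|\le C\big(\|\alpha\|_{L^1}\|\nabla\varphi\|_{L^n}+\|d\alpha\|_{L^1}\|\varphi\|_{L^n}\big).
\end{equation}
This settles the case $b=0$.

If $0<a\le b<\infty$, we patch together these estimates, as is done in \cite{CVY1} for the hyperbolic space. The curvature is bounded and the injectivity radius is infinite. By \cite{JK}, there is $r>0$ such that every ball of radius $3r$ carries coordinates in which $\frac12\delta_{ij}\le g_{ij}\le2\delta_{ij}$ as quadratic forms, and the first derivatives of $g_{ij}$ are uniformly bounded. Let $\{p_i\}$ be a maximal $r$-separated set. The balls $B_i=B(p_i,2r)$ have bounded overlap, by volume comparison. Choose $\zeta_i\in C_c^\infty(B_i)$ with $\sum_i\zeta_i^2=1$ and $|d\zeta_i|\le C$. Apply \eqref{VS} to $\zeta_i\alpha$ and $\zeta_i\varphi$. If $\alpha$ is closed, then $d(\zeta_i\alpha)=d\zeta_i\wedge\alpha$, and we get
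\[
\Big|\int_M\alpha\wedge\varphi\Big|\le C\sum_i\|\alpha\|_{L^1(B_i)}\big(\|\nabla\varphi\|_{L^n}+\|\varphi\|_{L^n}\big)\le C\|\alpha\|_{L^1}\big(\|\nabla\varphi\|_{L^n}+\|\varphi\|_{L^n}\big).
\]
Finally, the distance from a point outside the support of $\varphi$ has Laplacian at least $(n-1)a$. An integration by parts gives
\[
(n-1)a\int|\varphi|^n\,dV\le n\int|\varphi|^{n-1}|\nabla\varphi|\,dV .
\]
Hence $\|\varphi\|_{L^n}\le\frac n{(n-1)a}\|\nabla\varphi\|_{L^n}$, and \eqref{BB} follows.
\end{proof}

\section{Estimates along geodesics}\label{secgeo}

In this section $M$ is any complete manifold. The next theorem concerns a function on the unit tangent bundle whose derivative is controlled only along the geodesic flow. It bounds the values that this function reaches in a fixed proportion of the directions.

\begin{theorem}\label{kin}{\bf [Estimate along geodesics]}
Let $\Omega\subset M$ be a bounded open set, and let $U$ be as in \eqref{vis}. Let $F:\pi^{-1}(\overline\Omega)\to[0,\infty)$ be continuous, let $h,G:\Omega\to[0,\infty)$ be Borel functions, and let $\delta>0$. Assume that
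\begin{equation}\label{upper}
|F(\Phi_rv)-F(v)|\le\int_0^rh(\gamma_v(s))\,ds\qquad\text{for }v\in\pi^{-1}(\Omega),\ 0<r<\tau(v),
\end{equation}
and that
\begin{equation}\label{quant}
\sigma_x\big(\{v\in U\cap S_xM:F(v)\ge G(x)\}\big)\ge\delta\qquad\text{for }x\in\Omega .
\end{equation}
Then
\begin{equation}\label{kin1}
\|G\|_{L^{\frac n{n-1},1}(\Omega)}\le C(n)\,\delta^{-\frac{n+1}n}\Big(\int_\Omega h\,dV+\int_{\partial\Omega}\max_{S_xM}F\ d\hh(x)\Big).
\end{equation}
\end{theorem}

\begin{remark}
The choice $F=G=1$, $h=0$ gives $\vartheta(\Omega)^{n+1}|\Omega|^{n-1}\le C\,\hh(\partial\Omega)^n$. Up to the value of $C$, this is Croke's isoperimetric inequality \cite{Cr}.
\end{remark}

A level set of $F$ need not meet an orbit of the flow in an interval. We therefore need a version of the Berger--Kazdan inequality \cite{BK} for arbitrary subsets of a geodesic. The reduction to the scalar inequality \eqref{mink} below is theirs. The sharp constant is not needed, which allows for a short proof.

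\begin{lemma}\label{BKset}
Let $w\in SM$, and let $E$ be a bounded Borel subset of $(0,\cut(w))$, of Lebesgue measure $e$. Then
\begin{equation}\label{BK1}
\iint_{\{s,t\in E,\ s<t\}}J(-\Phi_tw,t-s)\,ds\,dt\ge\frac{2^{n-2}}{\pi^{2n-2}}\,e^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $e>0$. Use a parallel orthonormal frame of the normal bundle of $\gamma_w$. Let $A_t$ be the matrix solution of the Jacobi equation with $A_t(t)=0$ and $A_t'(t)=I$. Then $J(-\Phi_tw,t-s)=|\det A_t(s)|$. The matrix $A=A_0$ is invertible in $(0,\cut(w))$, and $A^TA'$ is symmetric. Hence
\[
A_t(s)=-A(s)\Big(\int_s^t(A^TA)^{-1}(r)\,dr\Big)A(t)^T\qquad\text{for }s,t\in(0,\cut(w)),
\]
since, as functions of $s$, both sides solve the Jacobi equation with the same data at $s=t$. Set $\psi=|\det A|^{1/(n-1)}$. Minkowski's determinant inequality for positive definite matrices gives
\begin{equation}\label{mink}
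J(-\Phi_tw,t-s)^{\frac1{n-1}}\ge\psi(s)\psi(t)\int_s^t\frac{dr}{\psi(r)^2}\qquad\text{for }s<t .
\end{equation}
Let $P(r)=\int_{E\cap(0,r)}\psi$ and $P_\infty=\int_E\psi$. Restrict the integral in \eqref{mink} to $r\in E$, and integrate in $s$ and $t$. By Fubini's theorem,
\[
\mathcal I:=\iint_{\{s,t\in E,\ s<t\}}J(-\Phi_tw,t-s)^{\frac1{n-1}}\,ds\,dt\ge\int_E\frac{P\,(P_\infty-P)}{\psi^2}\,dr .
\]
We have $0<P<P_\infty$ a.e.\ in $E$, and $P'=\psi\chi_E$ a.e. Thus,
\[
\int_E\frac{\psi\,dr}{\sqrt{P(P_\infty-P)}}=\int_0^{P_\infty}\frac{dp}{\sqrt{p(P_\infty-p)}}=\pi .
\]
By H\"older's inequality,
\[
e=\int_E\Big(\frac{P(P_\infty-P)}{\psi^2}\Big)^{\frac13}\Big(\frac\psi{\sqrt{P(P_\infty-P)}}\Big)^{\frac23}dr\le\mathcal I^{\frac13}\pi^{\frac23}.
\]
The domain of integration in \eqref{BK1} has area $e^2/2$. By Jensen's inequality, the integral in \eqref{BK1} is at least $\frac{e^2}2(2\mathcal I/e^2)^{n-1}\ge\frac{e^2}2(2e/\pi^2)^{n-1}$.
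\end{proof}

\begin{proof}[Proof of Theorem \ref{kin}]
Let $\nu$ be the measure from Proposition \ref{santalo}. Fix $\lambda>0$, and set
\[
A=\{x\in\Omega:G(x)>\lambda\},\qquad\mathcal Z=\{v\in U:\pi v\in A,\ F(v)>\lambda\}.
\]
For $w\in W$, let $E_w=\{t\in(0,\ell(w)):-\Phi_tw\in\mathcal Z\}$, and let $e(w)$ be its Lebesgue measure. By \eqref{quant} and \eqref{S1},
\begin{equation}\label{first}
\delta|A|\le\mu(\mathcal Z)=\int_We\,d\nu .
\end{equation}
Next, integrate \eqref{polar} over $x\in A$. Keep only the pairs $(v,r)$ such that $v\in\mathcal Z$, $r<\tau(v)$ and $\Phi_rv\in\mathcal Z$; recall that $\tau<\cut$ in $U$. If $v=-\Phi_tw$ with $0<t<\ell(w)$, then $\tau(v)=t$ and $\Phi_rv=-\Phi_{t-r}w$. Hence, by \eqref{S1} and Lemma \ref{BKset},
\begin{align}\label{second}
|A|^2&\ge n\omega_n\int_{\mathcal Z}\int_0^{\tau(v)}\chi_{\mathcal Z}(\Phi_rv)\,J(v,r)\,dr\,d\mu(v)\\
\nonumber&=n\omega_n\int_W\iint_{\{s,t\in E_w,\ s<t\}}J(-\Phi_tw,t-s)\,ds\,dt\,d\nu(w)\ge c(n)\int_We^{n+1}\,d\nu .
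\end{align}
Inequalities \eqref{first} and \eqref{second}, together with H\"older's inequality, imply that
\[
\delta|A|\le C\,\nu(\{e>0\})^{\frac n{n+1}}\,|A|^{\frac2{n+1}} .
\]
Since $|A|<\infty$, we deduce that
\begin{equation}\label{third}
|A|^{\frac{n-1}n}\le C\,\delta^{-\frac{n+1}n}\,\nu(\{e>0\}).
\end{equation}
Now define
\[
H(w)=F(-w)+\int_0^{\ell(w)}h(\gamma_w(s))\,ds\qquad\text{for }w\in W .
\]
This function is independent of $\lambda$. By \eqref{upper} and the continuity of $F$ up to the boundary, $F(-\Phi_tw)\le H(w)$ for $0<t<\ell(w)$. Thus $\{e>0\}\subset\{H>\lambda\}$. Integrating \eqref{third} in $\lambda$ yields
\[
\|G\|_{L^{\frac n{n-1},1}(\Omega)}=\int_0^\infty|\{G>\lambda\}|^{\frac{n-1}n}d\lambda\le C\,\delta^{-\frac{n+1}n}\int_WH\,d\nu .
\]
Inequality \eqref{kin1} follows on estimating the two terms of $H$ by \eqref{S2} and \eqref{S1}, respectively.
\end{proof}

\section{Korn--Sobolev inequalities}\label{secK}

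Let $u$ be a symmetric covariant tensor field of order $m\ge0$. We write $u(v)$ for $u(v,\dots,v)$, and $\E u$ for the symmetrization of $\nabla u$. Thus $\E u=du$ if $m=0$. If $m=1$, and $1$-forms are identified with vector fields, $\E u$ is the symmetric gradient. Along any geodesic,
\begin{equation}\label{der}
\frac d{dt}\,u(\Phi_tv)=(\E u)(\Phi_tv).
\end{equation}

\begin{theorem}\label{domain}{\bf [Korn--Sobolev inequality in arbitrary open sets]}
Let $\Omega$ be a bounded open set in a complete manifold of dimension $n\ge2$, with $\vartheta(\Omega)\ge\vartheta_0>0$. Let $u$ be a symmetric tensor field of order $m$ and of class $C^1(\Omega)\cap C^0(\overline\Omega)$. Then
\begin{equation}\label{K1}
\|u\|_{L^{\frac n{n-1},1}(\Omega)}\le C\big(\|\E u\|_{L^1(\Omega)}+\|u\|_{L^1(\partial\Omega)}\big),
\end{equation}
where $C=C(n,m,\vartheta_0)$. If $1\le p<n$, then
\begin{equation}\label{Kp}
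\|u\|_{L^{\frac{np}{n-p}}(\Omega)}\le C\Big(\|\E u\|_{L^p(\Omega)}+\|u\|_{L^{\frac{p(n-1)}{n-p}}(\partial\Omega)}\Big),
\end{equation}
where $C=C(n,m,p,\vartheta_0)$. The norms on $\partial\Omega$ are taken with respect to $\hh$.
\end{theorem}

The geometry enters Theorem \ref{domain} only through $\vartheta_0$. This quantity is under control in the two classes of manifolds considered next.

\begin{theorem}\label{global}{\bf [Global Korn--Sobolev inequality]}
Let $M$ be a complete manifold of dimension $n\ge2$. Assume that one of the following conditions holds.

\noindent{\rm (i)} $M$ is simply connected and has no conjugate points; for instance, $M$ is a Cartan--Hadamard manifold. In this case, set $\vartheta_0=1$.

\noindent{\rm (ii)} $M$ has nonnegative Ricci curvature, and $\vartheta_0:=\lim_{r\to\infty}|B(x,r)|/(\omega_nr^n)>0$.

\noindent Then \eqref{K1} and \eqref{Kp} hold in every bounded open set $\Omega\subset M$. In particular, if $1\le p<n$, then
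\begin{equation}\label{Kglob}
\|u\|_{L^{\frac{np}{n-p}}(M)}\le C(n,m,p,\vartheta_0)\,\|\E u\|_{L^p(M)}
\end{equation}
for every compactly supported symmetric tensor field $u$ of order $m$ and of class $C^1$.
\end{theorem}

\begin{remark}
For $M=\R^n$ and $m=1$, inequality \eqref{Kp} with $p>1$ is due to Cianchi and Maz'ya \cite{CM2}, and \eqref{K1} for compactly supported fields to Spector and Van Schaftingen \cite{SV}. On a Cartan--Hadamard manifold with $n \geq 3$, the case $m=1$, $p=2$ of \eqref{Kglob} also follows from Bochner's formula and the scalar Sobolev inequality. That route goes through Korn's inequality, which is false for $p=1$ even in $\R^n$ \cite{Or}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{domain}]
There exists $c_0=c_0(n,m,\vartheta_0)>0$ such that
\begin{equation}\label{remez}
\sigma\big(\{v\in\mathbb S^{n-1}:|S(v)|<c_0|S|\}\big)\le\vartheta_0/2
\end{equation}
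for every symmetric $m$-tensor $S$ on $\R^n$, where $\sigma$ is the uniform probability measure. Otherwise, by compactness, some tensor $S$ with $|S|=1$ would vanish on a subset of the sphere of measure at least $\vartheta_0/2$. This is impossible, as $S(v)$ is a nonzero homogeneous polynomial.

Let $s=\frac{p(n-1)}{n-p}\ge1$. We apply Theorem \ref{kin} with
\[
F(v)=|u(v)|^s,\qquad h=s|u|^{s-1}|\E u|,\qquad G=(c_0|u|)^s,\qquad\delta=\vartheta_0/2,
\]
where $h=|\E u|$ if $s=1$. Assumption \eqref{upper} follows from \eqref{der}, and \eqref{quant} from \eqref{vis} and \eqref{remez}. We obtain
\begin{equation}\label{pow}
\big\||u|^s\big\|_{L^{\frac n{n-1},1}(\Omega)}\le C\Big(\int_\Omega|u|^{s-1}|\E u|\,dV+\int_{\partial\Omega}|u|^s\,d\hh\Big).
\end{equation}
For $p=1$ this is \eqref{K1}, which implies \eqref{Kp}. For $p>1$, set $N=\|u\|_{L^{np/(n-p)}(\Omega)}$, a finite number. Since $\frac{sn}{n-1}=\frac{(s-1)p}{p-1}=\frac{np}{n-p}$, inequality \eqref{pow} and H\"older's inequality give
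\[
N^s\le C\big(N^{s-1}\|\E u\|_{L^p(\Omega)}+\|u\|^s_{L^s(\partial\Omega)}\big).
\]
One of the two terms in parentheses is at least $N^s/(2C)$. In either case \eqref{Kp} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
If $\cut(v)=\infty$, then $\gamma_v$ leaves every bounded set. Hence
\[
\vartheta(\Omega)\ge\inf_{x\in M}\sigma_x(\{\cut=\infty\})
\]
for every bounded open set $\Omega$. In case (i) each exponential map is a diffeomorphism, so that $\cut\equiv\infty$. In case (ii), Bishop's inequality $J(v,r)\le r^{n-1}$ for $r<\cut(v)$, and formula \eqref{polar}, give
\[
\frac{|B(x,r)|}{\omega_nr^n}\le\int_{S_xM}\min\{1,\cut(v)/r\}^n\,d\sigma_x(v).
\]
As $r\to\infty$, the left-hand side tends to $\vartheta_0$ for every $x$, and the right-hand side tends to $\sigma_x(\{\cut=\infty\})$. In both cases $\vartheta(\Omega)\ge\vartheta_0$, and Theorem \ref{domain} applies. To obtain \eqref{Kglob}, take for $\Omega$ an open ball containing the support of $u$.
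\end{proof}

\section{Sharpness of the assumptions}\label{sharp}

The curvature assumptions for the Bourgain--Brezis inequality are optimal by Theorem \ref{class}. Here we show that the geometric assumptions of Section \ref{secK} cannot be dropped either.

\begin{example}
The constants in Theorem \ref{domain} must depend on $\vartheta_0$, even in zero curvature. Let $M$ be a flat torus, let $\Omega$ be the complement of a closed ball of small radius $r$, and let $u$ be a nonzero parallel tensor field. Then $\E u=0$. As $r\to0$, the right-hand sides of \eqref{K1} and \eqref{Kp} would tend to $0$ for a fixed constant $C$, while the left-hand sides have positive limits.
\end{example}

\begin{example}
Euclidean volume growth is necessary in case (ii) of Theorem \ref{global}. Let $M$ be complete and noncompact, with nonnegative Ricci curvature, and assume that \eqref{Strauss} holds on $M$. Fix $x\in M$ and $r>0$, and set $V=|B(x,r)|$. We claim that $V\ge cr^n$, with $c>0$ independent of $r$.

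By \cite[Theorem 6.33]{CC}, there is a smooth function $\zeta$, compactly supported in $B(x,2r)$, such that $\zeta=1$ in $B(x,r)$ and $|\Delta\zeta|\le C(n)r^{-2}$. Let $u=d\zeta$, so that $\E u=\nabla d\zeta$. Bochner's formula gives $\int|\nabla d\zeta|^2\,dV\le\int|\Delta\zeta|^2\,dV$. Hence, by H\"older's inequality and the Bishop--Gromov theorem,
\[
\|\E u\|_{L^1}\le CVr^{-2}.
\]
On the other hand, pick $x'$ at distance $3r$ from $x$. The function $\zeta$ vanishes in $B(x',r)\subset B(x,4r)$, and $|B(x',r)|\ge4^{-n}|B(x',4r)|\ge4^{-n}V$. Buser's Poincar\'e inequality \cite{Bu} on the ball $B(x,4r)$ thus yields
\[
4^{-n}V\le\inf_{t\in\R}\int_{B(x,4r)}|\zeta-t|\,dV\le C(n)\,r\,\|d\zeta\|_{L^1}.
\]
Altogether, by H\"older's inequality and \eqref{Strauss},
\[
V\le Cr\,V^{\frac1n}\|u\|_{L^{\frac n{n-1}}}\le Cr\,V^{\frac1n}\|\E u\|_{L^1}\le Cr^{-1}V^{1+\frac1n},
\]
which proves the claim.
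\end{example}

\end{document}
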